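\documentclass[11pt,oneside,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[totalwidth=14cm,totalheight=20.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CH}{\mathbb{CH}^2_\tau}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Hol}{\widetilde{\mathrm{hol}}}
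\newcommand{\QQ}{\mathcal{Q}_3^{\C}(S)}
\newcommand{\Q}{Q_3^{\C}(S)}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\hs}{{*}}
\newcommand{\topic}[1]{\par\medskip\noindent\underline{\emph{#1}}\par\nopagebreak\smallskip\noindent\ignorespaces}

\title[Cubic differentials and $\SL(3,\C)$-quasi-Fuchsian representations]{A short proof of the parameterization of $\SL(3,\C)$-quasi-Fuchsian representations by cubic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rungi and Tamburelli used complex Lagrangian minimal surfaces in the bi-complex hyperbolic plane to parameterize the surface group representations into $\SL(3,\C)$ that are close to Fuchsian by pairs of holomorphic cubic differentials. We give a short proof of their theorem, based on two computations. First, the Dirichlet form of a positive complex metric has positive real part. Second, a deformation of the surface that fixes the holonomy is controlled by one function $\phi$, and $\Delta\phi=6\phi$. The same argument shows that the holonomy map is holomorphic, and singles out the surfaces by explicit inequalities.
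\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent Let $S$ be a closed, connected, oriented surface of genus $g\ge2$. Two classical parameterizations extend the uniformization theorem in different directions. Bers described quasi-Fuchsian representations into $\mathrm{PSL}(2,\C)$ by two complex structures on $S$. Labourie and Loftin described Hitchin representations into $\SL(3,\R)$ by one complex structure and one holomorphic cubic differential (\cite{Lab07}, \cite{Lof01}). Near the Fuchsian representations, Rungi and Tamburelli (\cite{RT24}) found a common generalization for $\SL(3,\C)$, in which the parameters are two complex structures and two cubic differentials. The purpose of this paper is to prove their theorem by a short and direct argument, which uses neither of the two classical parameterizations. We first state the results, and then explain how the proof differs from the earlier ones.

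\topic{Surfaces with prescribed embedding data}
Let $\mathcal Q_3(S)$ be the space of pairs $(J,q)$, where $J$ is a complex structure inducing the orientation of $S$ and $q$ is a $J$-holomorphic cubic differential, with the $C^\infty$ topology. Set $\QQ=\mathcal Q_3(S)\times\mathcal Q_3(S)$, and call its diagonal the \emph{Hitchin locus}. A complex Lagrangian minimal immersion of $\widetilde S$ into the bi-complex hyperbolic plane $\CH$ has \emph{embedding data} $x=(J_1,q_1,J_2,q_2)$ if its induced metric is a complex metric on $S$ of the form $\lambda\,dz\,d\bar w$, where $z$ and $w$ are holomorphic coordinates for $J_1$ and $J_2$, and its cubic form is $q_1+\bar q_2$. The induced metric has to be found by solving the Gauss equation. We look for it among the \emph{almost real} metrics, which are defined by two pointwise inequalities (Definition \ref{def:almost}).

\begin{maintheorem}\label{thm:A}
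Let $\U\subset\QQ$ be the set of embedding data of equivariant complex Lagrangian minimal immersions $\widetilde S\to\CH$ with almost real induced metric. Then $\U$ is open, is invariant under orientation-preserving diffeomorphisms of $S$, and contains the Hitchin locus. For each $x\in\U$ such an immersion is unique up to the action of $\SL(3,\C)$.
\end{maintheorem}

\noindent This is a more precise form of \cite[Theorem B]{RT24}. Close to the Hitchin locus the immersions are the ones constructed there, by the uniqueness statement.

\topic{The holonomy map near the Fuchsian locus}
Theorem \ref{thm:A} defines a holonomy map $\Hol$ from $\U$ to the space $\chi_3(S)$ of conjugacy classes of representations $\pi_1(S)\to\SL(3,\C)$. Let $Q_3(S)=\mathcal Q_3(S)/\Diff_0(S)$ be the bundle of cubic differentials over Teichm\"uller space, and let
\[
\Pi:\QQ\longrightarrow\Q:=Q_3(S)\times\overline{Q_3(S)}
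\]
be the projection, where the bar denotes the conjugate complex structure. As in \cite{RT24}, we pass to finite dimensions by restricting to the set $\mathcal R\subset\QQ$ of \emph{renormalized} data, those for which the identity of $S$ is harmonic from the hyperbolic metric of $J_1$ to that of $J_2$. Then $\Pi$ identifies $\mathcal R/\Diff_0(S)$ with $\Q$, and $\Hol$ induces
\[
\hol:U:=\Pi(\U\cap\mathcal R)\longrightarrow\chi_3(S).
\]
The \emph{Fuchsian locus} is the set of points $\Pi(J,0,J,0)$. The main result is \cite[Theorem C]{RT24}, together with the complements given in \cite[\S5.4]{RT24}.

\begin{maintheorem}\label{thm:B}
The set $U$ is open, and $\hol$ is a local biholomorphism at every point with irreducible holonomy. It maps an open neighborhood $N$ of the Fuchsian locus biholomorphically onto an open neighborhood of the Fuchsian representations in $\chi_3(S)$. All representations in $\hol(N)$ are Borel Anosov and quasi-Hitchin.
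\end{maintheorem}

\noindent In particular, $\hol(N)$ inherits the bi-complex structure of the product $\Q$.

The analytic input of both theorems is one integration by parts (Lemma \ref{lm:positive}). The geometric input is that, if the holonomy does not move to first order, then the radial displacement $\phi$ of the surface satisfies $\Delta\phi=6\phi$ (Proposition \ref{prop:rigid}). Hence $\phi=0$, and the deformation is a reparameterization. A dimension count then gives both the invertibility and the complex linearity of $d\,\hol$.

\topic{Comparison with other work}
The proof in \cite{RT24} works in the conformal class of a Bers metric (\cite{BE22}), develops the calculus of complex Laplacians in non-commuting frames, and shows that the pull-back of Goldman's form is non-degenerate. It treats vertical, mixed and horizontal directions separately, and for the last it relies on a computation of El Emam for quasi-Fuchsian space (\cite{EE23}). Independently, El Emam and Sagman (\cite{ES24}) started from the fact that the Labourie--Loftin map is a real analytic diffeomorphism. They identified its holomorphic extension with the holonomy of complex affine spheres, by means of elliptic estimates for complex Laplacians and a theory of transport along complex vector fields. In \cite{ES25} they treated all split groups of rank two, building on Labourie's immersion theorem (\cite{Lab17}). Their domains contain loci far from the diagonal, which we do not consider. The proof below needs no Bers metrics, symplectic form, Higgs bundles or transport, and it does not assume anything about the Labourie--Loftin map.

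Several ideas come from these and related works. Solving the Gauss equation by the implicit function theorem is common to \cite{RT24} and \cite{ES24}. Our frame equation is the one for affine spheres (\cite{Wan91}, \cite{Lof01}) in the complex form found in those two papers, written in an isotropic coframe as in \cite{ES26}. Deducing that a holonomy map is an immersion from the vanishing of Jacobi fields is Labourie's strategy (\cite{Lab17}; see \cite{LZ26} for a general version). For complex metrics, the closest precedent is \cite[Theorem 4.12]{EMRST26}, which determines the kernel of the differential of the holonomy for minimal surfaces in $\mathrm{PSL}(2,\C)$. The observation that a complex vector field acts on the data as two independent real ones is from \cite{ES24}. What we add is the reduction of the whole argument to Lemma \ref{lm:positive} and one scalar equation.

\subsection*{Outline of the paper}
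Section \ref{sec:background} fixes the notation, proves the positivity lemma, and lists the standard facts that we quote. Section \ref{sec:surfaces} derives the structure equations and proves Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in Section \ref{sec:reps}. From \cite{RT24} we take only definitions.

\section{Background material}\label{sec:background}

\subsection{Complex metrics and isotropic coframes}
Let $x=(J_1,q_1,J_2,q_2)\in\QQ$. A \emph{coframe} for $x$ is a pair $(a,b)$ of nowhere vanishing complex $1$-forms, defined locally on $S$ or on $\widetilde S$, with $a$ of type $(1,0)$ for $J_1$ and $b$ of type $(0,1)$ for $J_2$. Since $J_1$ and $J_2$ induce the same orientation, $a\wedge b$ never vanishes. A complex metric $h$ on $S$ is \emph{compatible} with $x$ if locally $h=2ab=a\otimes b+b\otimes a$ for some coframe. These are the positive complex metrics of \cite{BE22}. We define the area form $dA_h$, the Hodge star and two functions $p,r$ by
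\[
dA_h=i\,a\wedge b,\qquad \hs a=-ia,\quad \hs b=ib,\qquad q_1=p\,a^3,\quad\bar q_2=r\,b^3 .
\]
There is a unique $1$-form $\theta$ with
\begin{equation}\label{eq:theta}
da=\theta\wedge a,\qquad db=-\theta\wedge b,
\end{equation}
and the curvature $K_h$ is defined by $i\,d\theta=-K_h\,dA_h$.

The metric determines the coframe up to the change $(\lambda a,\lambda^{-1}b)$, which adds $d\lambda/\lambda$ to $\theta$. Hence $dA_h$, $K_h$ and the product $pr$ are defined on all of $S$. The star depends only on $(J_1,J_2)$, and a compatible metric is determined by its area form. Multiplying both $a$ and $b$ by $e^{v/2}$ adds $-\frac i2\hs dv$ to $\theta$, as one checks in \eqref{eq:theta}. Therefore
\begin{equation}\label{eq:conformal}
K_{e^vh}\,dA_{e^vh}=K_h\,dA_h-\tfrac12\,d\hs dv .
\end{equation}

\noindent We write $H^k$ for the $L^2$ Sobolev spaces of complex functions or forms on $S$.

\begin{lemma}\label{lm:positive}
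Let $\kappa$ be a smooth complex $2$-form on $S$ with $\Ree\kappa>0$. For every $(J_1,J_2)$ and every $k\ge0$, the operator $Lu=d\hs du-u\kappa$ is strongly elliptic and is an isomorphism $H^{k+2}\to H^k$.
\end{lemma}

\begin{proof}
Write $du=\alpha+\beta$, with $\alpha$ a multiple of $a$ and $\beta$ a multiple of $b$. Then
\[
d\bar u\wedge\hs du=i(\bar\alpha+\bar\beta)\wedge(\beta-\alpha)
=i\,\alpha\wedge\bar\alpha+i\,\bar\beta\wedge\beta+i\,(\bar\alpha\wedge\beta+\alpha\wedge\bar\beta).
\]
The last term is purely imaginary. The first two are non-negative, because $\alpha$ has type $(1,0)$ for $J_1$ and $\bar\beta$ has type $(1,0)$ for $J_2$, and they both vanish only where $du=0$. This is strong ellipticity. Since $S$ is compact, there is $c>0$ with
\[
-\Ree\int_S\bar u\,Lu=\Ree\int_S\big(d\bar u\wedge\hs du+|u|^2\kappa\big)\ \ge\ c\,\|u\|_{H^1}^2 .
\]
The Lax--Milgram theorem and elliptic regularity give the conclusion.
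\end{proof}

\subsection{The bi-complex hyperbolic plane}
We use the model of \cite[\S2.3]{RT24}, which is obtained by splitting bi-complex vectors along the idempotents $(1\pm\tau)/2$:
\[
\CH=\{(f,\nu)\in\C^3\times(\C^3)^*\ |\ \nu(f)=-1\}\,/\,(f,\nu)\sim(\lambda f,\lambda^{-1}\nu),\ \lambda\in\C^*.
\]
A matrix $A\in\SL(3,\C)$ acts by $[f,\nu]\mapsto[Af,\nu A^{-1}]$. The tangent space at $[f,\nu]$ is identified with the space of \emph{horizontal} pairs $(X,\alpha)$, those with $\nu(X)=\alpha(f)=0$. The metric, the para-complex structure and the symplectic form are the restrictions of
\[
\hat g\big((X,\alpha),(Y,\beta)\big)=\tfrac12\big(\alpha(Y)+\beta(X)\big),\qquad
\bP(X,\alpha)=(X,-\alpha),\qquad\hat\omega=\hat g(\cdot,\bP\cdot).
\]
Along a horizontal lift, the Levi-Civita derivative of a horizontal field is the $\hat g$-orthogonal projection of its ordinary derivative to the horizontal space.

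Let $\sigma:\widetilde S\to\CH$ be an immersion. Extend $d\sigma$ complex linearly, and assume that $h=\sigma^*\hat g$ is non-degenerate. The immersion is \emph{complex Lagrangian} if $\sigma^*\hat\omega=0$. In that case $\bP$ maps the complexified tangent bundle onto the normal bundle, so the second fundamental form $\II$ is equivalent to the \emph{cubic form}
\[
C(X,Y,Z)=\hat g\big(\II(X,Y),\bP\,d\sigma(Z)\big).
\]
The immersion is \emph{minimal} if $\mathrm{tr}_h\II=0$. This holds automatically when $h=2ab$ and $C=pa^3+rb^3$.

\subsection{Cubic differentials and representations}\label{sec:facts}
Fix a reference complex structure on $S$ and a global holomorphic coordinate $\zeta$ on $\widetilde S$. The $(1,0)$-forms of $J_k$ are the multiples of $d\zeta+\mu_k\,d\bar\zeta$, where $\mu_k$ is the Beltrami coefficient. A finite-dimensional family $x_t$ in $\QQ$ is \emph{smooth} if $\mu_1,q_1,\bar\mu_2,\bar q_2$ are jointly smooth in $t$ and in the point of the surface. It is \emph{holomorphic} if they are also holomorphic in $t$. The velocities of smooth paths through $x$ form the tangent space $T_x\QQ$. Besides textbook elliptic theory (\cite{Tay11}), we quote the following standard facts.

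\begin{enumerate}[(F1)]
\item The space $\Q$ is a complex manifold of dimension $16g-16$. The map $\Pi$ has a holomorphic local section through every point. Its differential is linear and onto, and it vanishes on the Lie derivatives $(\Lie_{X_1}J_1,\Lie_{X_1}q_1,\Lie_{X_2}J_2,\Lie_{X_2}q_2)$ along real vector fields $X_1,X_2$ on $S$. (See \cite{EE69} and \cite{Ber61}. The sections come from \cite[Proposition 9.5]{Voi02}, applied to the universal curve.)

\item Between two hyperbolic metrics on $S$ there is a unique harmonic map homotopic to the identity. It is a diffeomorphism isotopic to the identity and depends smoothly on the metrics (\cite{Tro92}, \cite{EL81}). Pulling back $(J_2,q_2)$ by this map shows that $\Pi|_{\mathcal R}$ is onto, that its fibers are the diagonal $\Diff_0(S)$-orbits, and that it has a smooth local section through every point of $\mathcal R$.

\item The classes of irreducible representations form an open subset $\chi_3^s(S)$ of $\chi_3(S)$. It is a complex manifold of dimension $16g-16$, with tangent space $H^1(\pi_1(S),\mathfrak{sl}(3,\C)_\rho)$ at $[\rho]$. In particular, a path $[\rho_t]$ has zero velocity exactly when $\dot\rho=M\rho-\rho M$ for some $M\in\mathfrak{sl}(3,\C)$ (\cite{Gol84}, \cite{Sik12}).

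\item The \emph{Fuchsian} representations are the holonomies of hyperbolic metrics, taken in $\mathrm{SO}_0(2,1)<\SL(3,\C)$. They are irreducible and Borel Anosov, and being Borel Anosov is an open condition (\cite{Lab06}, \cite{GW12}). The component of the Borel Anosov locus containing them is, by definition, the set of \emph{quasi-Hitchin} representations. The geodesic length functions $\ell_\gamma$ define a topological embedding of Teichm\"uller space (\cite{FM12}).
\end{enumerate}

\noindent Fact (F2) is needed only because the set $\mathcal R$ appears in the statement of Theorem \ref{thm:B}.

\section{Complex Lagrangian minimal surfaces}\label{sec:surfaces}

\subsection{Structure equations}
Let $h$ be compatible with $x$. Choose a coframe on $\widetilde S$ with $h=2ab$, and set
\begin{equation}\label{eq:Omega}
\Omega=\begin{pmatrix}-\theta&-rb&a\\-pa&\theta&b\\ b&a&0\end{pmatrix}.
\end{equation}

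\begin{prop}\label{prop:frame}
There is a complex Lagrangian immersion $\sigma:\widetilde S\to\CH$ with induced metric $h$ and cubic form $q_1+\bar q_2$ if and only if
\begin{equation}\label{eq:Gauss}
K_h=-1+pr .
\end{equation}
Such an immersion is minimal and unique up to $\SL(3,\C)$. It is given by $\sigma=[f,\nu]$, where $F:\widetilde S\to\SL(3,\C)$ solves $F^{-1}dF=\Omega$, $f$ is the last column of $F$, and $-\nu$ is the last row of $F^{-1}$. There is a unique representation $\rho:\pi_1(S)\to\SL(3,\C)$ with $f\circ\gamma=\rho(\gamma)f$ for all $\gamma$, and $\sigma$ is $\rho$-equivariant.
\end{prop}

\noindent We call $[\rho]$ the \emph{holonomy}. In the notation of \cite{RT24}, the function $pr$ is $8\|C\|_h^2$.

\begin{proof}
Let $\sigma$ be complex Lagrangian with induced metric $h$. For any lift $(f,\nu)$ we have $d(\nu(df))=2\sigma^*\hat\omega=0$, so $\nu(df)=du$ for some function $u$. After replacing the lift by $(e^uf,e^{-u}\nu)$ we may assume that it is horizontal. The bilinear form $d\nu(X)\big(df(Y)\big)$ then has symmetric part $h$ and skew part $\sigma^*\hat\omega$, so it equals $h$. Write
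\[
df=a\,e_1+b\,e_2,\qquad d\nu=b\,\epsilon^1+a\,\epsilon^2 .
\]
The conditions just obtained say that $\epsilon^1,\epsilon^2,-\nu$ are the rows of the inverse of the matrix $F=(e_1,e_2,f)$. Thus $\Theta=F^{-1}dF$ has last column $(a,b,0)^t$ and last row $(b,a,0)$. Conversely, every $F:\widetilde S\to\GL(3,\C)$ with this property gives a horizontal map $(f,\nu)$, and $[f,\nu]$ is a complex Lagrangian immersion with metric $h$.

We have $d\sigma=a\,E_1+b\,E_2$, where $E_1=(e_1,\epsilon^2)$ and $E_2=(e_2,\epsilon^1)$. The components of the cubic form are the $1$-forms $\hat g(dE_j,\bP E_k)$. Since $\Theta_{jk}=\epsilon^j(de_k)=-d\epsilon^j(e_k)$ for $j,k\le2$, we obtain
\[
C=-\Theta_{21}\otimes a^2-\Theta_{12}\otimes b^2-\tfrac12(\Theta_{11}+\Theta_{22})\otimes h .
\]
Hence $C=q_1+\bar q_2$ if and only if $\Theta_{21}=-pa$, $\Theta_{12}=-rb$ and $\Theta_{11}=-\Theta_{22}$. When this holds, the entries $(1,3)$ and $(2,3)$ of $d\Theta+\Theta\wedge\Theta=0$ show that $\Theta_{22}$ solves \eqref{eq:theta}. So the required immersions are exactly those given by solutions of $F^{-1}dF=\Omega$. As $\Omega$ is traceless, $\det F$ is constant, and we can scale it to $1$ without changing $\sigma$.

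Solutions exist if and only if $d\Omega+\Omega\wedge\Omega=0$, and they are then unique up to left multiplication. By \eqref{eq:theta}, the last row and the last column of $d\Omega+\Omega\wedge\Omega$ vanish. The remaining block is
\[
\begin{pmatrix}-d\theta+(1-pr)\,a\wedge b&-(dr-3r\theta)\wedge b\\-(dp+3p\theta)\wedge a&d\theta-(1-pr)\,a\wedge b\end{pmatrix}.
\]
If $a=\lambda\,dz$ with $z$ holomorphic for $J_1$, then $(dp+3p\theta)\wedge a=\lambda^{-3}d(p\lambda^3)\wedge a$. This vanishes because $q_1=p\lambda^3dz^3$ is holomorphic. The other off-diagonal entry vanishes for the same reason, and the diagonal entries vanish if and only if \eqref{eq:Gauss} holds.

Finally, a deck transformation $\gamma$ satisfies $\gamma^*(a,b)=(\lambda a,\lambda^{-1}b)$ for some function $\lambda$. With $D=\diag(\lambda^{-1},\lambda,1)$ this gives $\gamma^*\Omega=D^{-1}\Omega D+D^{-1}dD$. Hence $F\circ\gamma=\rho(\gamma)FD$ for a constant $\rho(\gamma)\in\SL(3,\C)$, so that $f\circ\gamma=\rho(\gamma)f$ and $\nu\circ\gamma=\nu\rho(\gamma)^{-1}$. Since $F$ is invertible, the image of $f$ spans $\C^3$. Thus $f$ determines $\rho$, and $\rho$ is a homomorphism.
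\end{proof}

\subsection{Solving the Gauss equation near the Hitchin locus}\label{sec:existence}
Fix a positive real area form $dA_0$ on $S$. For $x\in\QQ$, let $h_0$ be the compatible metric with area form $dA_0$. On $\widetilde S$ it has the coframe $(a_0,b_0)$ in which $a_0=d\zeta+\mu_1d\bar\zeta$ and $b_0$ is the multiple of $d\bar\zeta+\bar\mu_2d\zeta$ with $i\,a_0\wedge b_0=dA_0$. Let $K_0$ be the curvature of $h_0$ and let $T$ be its function $pr$. For $h=e^vh_0$ we have $pr=Te^{-3v}$, so by \eqref{eq:conformal} the Gauss equation \eqref{eq:Gauss} becomes
\begin{equation}\label{eq:scalar}
d\hs dv=2\,G(v)\,dA_0,\qquad G(v):=K_0+e^v-Te^{-2v}.
\end{equation}
The coefficients $\hs$, $K_0$ and $T$ are rational expressions in $\mu_1,q_1,\bar\mu_2,\bar q_2$ and their derivatives. They therefore depend continuously on $x$, and smoothly or holomorphically on the parameter of a smooth or holomorphic family.

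\begin{defi}\label{def:almost}
A metric $h$ compatible with $x$ is \emph{almost real} if $h=e^vh_0$ for a function $v$ such that, everywhere on $S$,
\begin{equation}\label{eq:almost}
|\Ima v|<\frac\pi4\qquad\text{and}\qquad\mathrm{dist}\big(T,[0,\infty)\big)<\frac14\,e^{3\Ree v}.
\end{equation}
\end{defi}

\noindent Replacing $dA_0$ by $e^s\,dA_0$, with $s$ real, replaces $(v,T)$ by $(v-s,e^{-3s}T)$. So the notion is independent of $dA_0$, and it is invariant under orientation-preserving diffeomorphisms. Note that an almost real metric satisfies $\Ree dA_h>0$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:frame}, $\U$ is the set of $x$ for which \eqref{eq:scalar} has a smooth solution satisfying \eqref{eq:almost}. In particular it is invariant.

At each point of $S$, the numbers $v$ satisfying \eqref{eq:almost} form a horizontal strip or half-strip, hence a convex set. On this set $\Ree e^{-2v}>0$. Comparing $T$ with the nearest point of $[0,\infty)$, we get
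\begin{equation}\label{eq:monotone}
\Ree G'(v)=\Ree\big(e^v+2Te^{-2v}\big)\ \ge\ \Big(\frac1{\sqrt2}-\frac12\Big)e^{\Ree v}>0 .
\end{equation}

\emph{Uniqueness.} If $v_0$ and $v_1$ are solutions satisfying \eqref{eq:almost}, then $u=v_1-v_0$ solves $d\hs du=u\kappa$, where $\kappa=2\big(\int_0^1G'(v_0+su)\,ds\big)dA_0$. By convexity and \eqref{eq:monotone} we have $\Ree\kappa>0$. Lemma \ref{lm:positive} gives $u=0$.

\emph{Openness.} For $k\ge0$ the space $H^{k+2}$ is a Banach algebra contained in $C^0$. Hence $v\mapsto d\hs dv-2G(v)dA_0$ is a holomorphic map $H^{k+2}\to H^k$, which is jointly continuous in $(x,v)$ together with its derivative. At a solution satisfying \eqref{eq:almost}, the derivative $u\mapsto d\hs du-2G'(v)u\,dA_0$ is invertible, by \eqref{eq:monotone} and Lemma \ref{lm:positive}. The implicit function theorem gives a solution for all nearby $x$, depending continuously on $x$. This solution is smooth by elliptic regularity, and it still satisfies the open condition \eqref{eq:almost}.

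\emph{The Hitchin locus.} Let $x=(J,q,J,q)$, and take for $dA_0$ the area form of the hyperbolic metric of $J$. Then $h_0$ is that metric, $K_0=-1$ and $T\ge0$, so \eqref{eq:scalar} is Wang's equation
\[
\tfrac12\Delta_{h_0}v=e^v-Te^{-2v}-1 .
\]
The constants $0$ and $\log(1+\max T)$ are a subsolution and a supersolution. There is thus a smooth real solution (as in \cite{Lof01}), and it clearly satisfies \eqref{eq:almost}.
\end{proof}

\begin{remark}\label{rmk:families}
Let $x_t$ be a smooth (respectively holomorphic) family in $\U$. By uniqueness and the implicit function theorem, applied for every $k$, the solution $v_t$ is smooth (respectively holomorphic) in $t$. The same is then true of the coframe $e^{v_t/2}(a_0,b_0)$, of $\Omega_t$, of the solution $F_t$ equal to the identity at a base point, and of $\rho_t$. Differentiating \eqref{eq:scalar} and $dF=F\Omega$ along a path shows that $\dot v$, $\dot\Omega$, $\dot F$ and $\dot\rho$ are real linear functions of the velocity $\dot x$.
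\end{remark}

\section{Quasi-Fuchsian representations into \texorpdfstring{$\SL(3,\C)$}{SL(3,C)}}\label{sec:reps}

\subsection{Deformations that fix the holonomy}
A dot denotes the derivative at $t=0$. For a complex vector field $V$ we set $\Lie_V=\Lie_{\Ree V}+i\Lie_{\Ima V}$. This is a derivation, and it satisfies Cartan's formula.

\begin{prop}\label{prop:rigid}
Let $x_t$ be a smooth path in $\U$, and suppose that $\dot\rho=M\rho-\rho M$ for some $M\in\mathfrak{sl}(3,\C)$. Then there are real vector fields $X_1,X_2$ on $S$ with $\dot J_k=\Lie_{X_k}J_k$ and $\dot q_k=\Lie_{X_k}q_k$ for $k=1,2$.
\end{prop}

\begin{proof}
Replacing $F_t$ by $e^{-tM}F_t$, we may assume that $\dot\rho=0$. Then $\dot f$ is $\rho$-equivariant, like $f$. So in the decomposition
\[
\dot f=df(V)+\phi f,
\]
the complex vector field $V$ and the function $\phi$ descend to $S$. Consider the traceless matrix
\[
\eta=F^{-1}\dot F-\Omega(V),
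\]
whose last column is $(0,0,\phi)^t$. Differentiating $dF=F\Omega$ gives $\dot\Omega=d\xi+[\Omega,\xi]$ for $\xi=F^{-1}\dot F$. Cartan's formula and flatness give $\Lie_V\Omega=d(\Omega(V))+[\Omega,\Omega(V)]$. Hence
\[
\Omega':=\dot\Omega-\Lie_V\Omega=d\eta+[\Omega,\eta].
\]
Multiplying out with \eqref{eq:Omega}, we find
\begin{align*}
\Omega'_{33}&=d\phi-\eta_{31}a-\eta_{32}b,\\
\Omega'_{13}&=(\phi-\eta_{11})a-\eta_{12}b,&
\Omega'_{32}&=d\eta_{32}-\eta_{32}\theta+(\eta_{22}-\phi)a+(\eta_{12}+r\eta_{31})b,\\
\Omega'_{23}&=(\phi-\eta_{22})b-\eta_{21}a,&
\Omega'_{31}&=d\eta_{31}+\eta_{31}\theta+(\eta_{11}-\phi)b+(\eta_{21}+p\eta_{32})a.
\end{align*}
Every $\Omega_t$ satisfies the linear relations $\Omega_{33}=0$, $\Omega_{13}=\Omega_{32}$ and $\Omega_{23}=\Omega_{31}$, and therefore so does $\Omega'$. Since $\eta_{11}+\eta_{22}=-\phi$, these relations read
\begin{equation}\label{eq:three}
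\begin{aligned}
d\phi&=\eta_{31}a+\eta_{32}b,\\
d\eta_{32}-\eta_{32}\theta&=3\phi\,a-(2\eta_{12}+r\eta_{31})b,\\
d\eta_{31}+\eta_{31}\theta&=3\phi\,b-(2\eta_{21}+p\eta_{32})a.
\end{aligned}
\end{equation}
The first line gives $\hs d\phi=i(\eta_{32}b-\eta_{31}a)$. By \eqref{eq:theta} and the other two lines,
\[
d\hs d\phi=i\,(d\eta_{32}-\eta_{32}\theta)\wedge b-i\,(d\eta_{31}+\eta_{31}\theta)\wedge a=6\phi\,dA_h .
\]
This is the equation $\Delta_h\phi=6\phi$. As $\Ree dA_h>0$, Lemma \ref{lm:positive} yields $\phi=0$. Now \eqref{eq:three} gives first $\eta_{31}=\eta_{32}=0$ and then $\eta_{12}=\eta_{21}=0$. Thus $\eta=\diag(c,-c,0)$ for some function $c$, and
\[
\Omega'_{13}=-c\,a,\qquad\Omega'_{21}=2c\,\Omega_{21},\qquad\Omega'_{23}=c\,b,\qquad\Omega'_{12}=-2c\,\Omega_{12}.
\]
Since $q_1=-\Omega_{21}\Omega_{13}^2$ and $\bar q_2=-\Omega_{12}\Omega_{23}^2$, the Leibniz rule gives
\begin{equation}\label{eq:Lie}
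\dot a=\Lie_Va-ca,\qquad\dot q_1=\Lie_Vq_1,\qquad\dot b=\Lie_Vb+cb,\qquad\dot{\bar q}_2=\Lie_V\bar q_2 .
\end{equation}

It remains to replace $V$ by real vector fields. The form $a$ maps each real tangent plane isomorphically onto $\C$, so there is a unique real vector field $X_1$ on $S$ with $a(X_1)=a(V)$. The fields $V$ and $X_1$ agree on all local $J_1$-holomorphic functions. Hence $\Lie_V$ and $\Lie_{X_1}$ agree on $q_1$, and on $a$ up to a multiple of $a$. Differentiating $a\circ J_1=ia$ gives $a\circ\dot J_1=\dot a\circ(i-J_1)$, so the variation of $J_1$ is determined by that of $a$ modulo $a$. Therefore \eqref{eq:Lie} gives $\dot J_1=\Lie_{X_1}J_1$ and $\dot q_1=\Lie_{X_1}q_1$. The same argument applies to $(J_2,q_2)$, with the real field $X_2$ defined by $b(X_2)=b(V)$.
\end{proof}

\subsection{The parameterization}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By the uniqueness in Theorem \ref{thm:A}, the map $\Hol$ is invariant under $\Diff_0(S)$. So $\hol$ is well defined by (F2). Locally $\hol=\Hol\circ s$, where $s$ is a smooth section of $\Pi$ with values in $\mathcal R$. Hence $U$ is open, $\hol$ is continuous, and $\hol$ is smooth on the open set where the holonomy is irreducible.

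\smallskip\emph{Step 1: $\hol$ is a local biholomorphism.} Let $x\in\U$ have irreducible holonomy. By Remark \ref{rmk:families}, (F1) and (F3), we have two real linear maps on $T_x\QQ$, namely $d\Hol$ and $d\Pi$. Their targets have the same dimension, and $d\Pi$ is onto. Proposition \ref{prop:rigid} shows that $\ker d\Hol\subset\ker d\Pi$. The codimension of the first kernel is at most that of the second, so the two kernels are equal. Hence
\[
d\Hol=I_x\circ d\Pi
\]
for a real linear isomorphism $I_x$. It follows that $\Hol\circ s$ has differential $I_x$ at $\Pi(x)$ for \emph{every} smooth local section $s$ through $x$. Choosing $s$ holomorphic, we see from Remark \ref{rmk:families} that $I_x$ is complex linear. If $x\in\mathcal R$, choosing $s$ with values in $\mathcal R$ gives $d\,\hol=I_x$. The inverse function theorem now applies.

\smallskip\emph{Step 2: $\hol$ embeds the Fuchsian locus $Z$.} The point $(J,0,J,0)$ lies in $\U\cap\mathcal R$, and its almost real solution is the hyperbolic metric $h$ of $J$. Let $f$ be the developing map of $h$ onto the hyperboloid in $\R^{2,1}\subset\C^3$, and let $\nu=\langle f,\cdot\rangle$. Then $(f,\nu)$ is horizontal, and $[f,\nu]$ is complex Lagrangian with metric $h$. Its cubic form vanishes because $\langle\cdot,\cdot\rangle$ is symmetric. By Proposition \ref{prop:frame}, the holonomy is the Fuchsian representation of $h$. Its traces are the continuous functions $1+2\cosh\ell_\gamma$ of the conjugacy class. By (F4), $\hol$ is therefore a homeomorphism from $Z$ onto the set of Fuchsian representations.

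\smallskip\emph{Step 3: $\hol$ is injective near $Z$.} This is a standard argument. Give $\chi_3^s(S)$ a Riemannian distance, and write $B_z(\delta)$ for the ball of radius $\delta$ about $\hol(z)$. By Steps 1 and 2 and (F4), for each $z\in Z$ there are $\delta_z>0$ and a local inverse $\psi_z:B_z(3\delta_z)\to U$ of $\hol$ such that
\begin{itemize}
\item $\psi_z(\hol(z'))=z'$ for every $z'\in Z$ with $\hol(z')\in B_z(3\delta_z)$;
\item the ball $B_z(3\delta_z)$ consists of Borel Anosov representations.
\end{itemize}
Let $N$ be the union of the open sets $\psi_z(B_z(\delta_z))$. Suppose that $B_z(\delta_z)$ meets $B_{z'}(\delta_{z'})$, with $\delta_{z'}\le\delta_z$. Then $B_{z'}(\delta_{z'})$ is contained in $B_z(3\delta_z)$. On this connected ball, $\psi_z$ and $\psi_{z'}$ are continuous sections of a local homeomorphism, and they agree at the center. So they agree on the whole ball.

The maps $\psi_z$ thus glue to an inverse of $\hol|_N$, and $\hol$ is a biholomorphism from $N$ onto the open set $\bigcup_zB_z(\delta_z)$. Each of these balls is connected, consists of Borel Anosov representations and contains a Fuchsian one. Hence it consists of quasi-Hitchin representations.
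\end{proof}

\end{document}
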